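\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\mathbb{P}}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\ltwo}{\ell^2_{\searrow}}

\title{A short proof of the scaling limit for critical\\
inhomogeneous random graphs with infinite third moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

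\begin{document}
\maketitle

\begin{abstract}
Bhamidi, van der Hofstad and van Leeuwaarden [\textit{Ann. Probab.}
\textbf{40} (2012) 2299--2361] proved that the ordered cluster sizes of a
critical rank-1 random graph with degree exponent $\tau\in(3,4)$ have a
nondegenerate limit on the scale $n^{(\tau-2)/(\tau-1)}$. We give a short,
self-contained proof, which yields convergence in $\ell^2$.

The time that an exploration process needs to reach depth $h$ is, up to a
vanishing term, the mass of the clusters hit by an external field of strength
$h$. This identity passes to every subsequential limit of the cluster masses,
and forces that limit to be the sequence of jumps of the hitting time process
of a thinned L\'evy process. No induction over clusters, convergence of
excursions or excursion theory is needed.
\end{abstract}

\noindent\textit{AMS subject classifications.} 60C05, 05C80.\\
\textit{Key words and phrases.} Critical random graphs, thinned L\'evy
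processes, hitting times, multiplicative coalescent.

\section{Introduction}

Aldous \cite{Ald} described the largest clusters of the critical
Erd\H{o}s--R\'enyi random graph, on the scale $n^{2/3}$, by the excursions of a
Brownian motion with parabolic drift. His description remains valid for rank-1
inhomogeneous random graphs as long as the degrees have a finite third moment
\cite{BHL10,Tur}. It fails for power-law degrees with exponent $\tau\in(3,4)$.
There, van der Hofstad \cite{Hof} found that the largest cluster has order
$n^{(\tau-2)/(\tau-1)}$, and Bhamidi, van der Hofstad and van Leeuwaarden
\cite[Theorem 1.1]{BHL} obtained the scaling limit of the ordered cluster
sizes.

The purpose of this paper is to give a simpler proof of the latter theorem.
Earlier proofs follow the individual large clusters to the limit. We show
instead that the cluster masses are tight, and then identify all their limit
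points at once from a single monotone process. We begin with the model.

\subsection{Model}

Let $W\geq0$ have distribution function $F$. We assume that, for some
$\tau\in(3,4)$ and $c_F\in(0,\infty)$,
\begin{equation}\label{assume}
\lim_{x\to\infty}x^{\tau-1}[1-F(x)]=c_F
\qquad\text{and}\qquad \nu:=\E[W^2]/\E[W]=1 .
\end{equation}
We write $\mu=\E[W]$ and
\[
\alpha=\frac1{\tau-1}\in\Bigl(\frac13,\frac12\Bigr),\qquad
\rho=1-\alpha=\frac{\tau-2}{\tau-1},\qquad
\eta=1-2\alpha=\frac{\tau-3}{\tau-1}.
\]
Put $f(u)=\inf\{s:1-F(s)\leq u\}$ for $0<u<1$, and $f(u)=0$ for $u\geq1$.
Vertex $i\in[n]=\{1,\dots,n\}$ has weight $w_i=f(i/n)$, and
$\ell_n=\sum_iw_i$. Fix $\lambda\in\mathbb R$. For $n$ large enough that
$1+\lambda n^{-\eta}>0$, the Norros--Reittu graph \cite{NR} with weights
$(1+\lambda n^{-\eta})w_i$ has independent edges with probabilities
\begin{equation}\label{pij}
p_{ij}=1-\exp\bigl(-(1+\lambda n^{-\eta})w_iw_j/\ell_n\bigr),\qquad i\neq j.
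\end{equation}
Its connected components, or \emph{clusters}, are denoted by
$\CC_{(1)},\CC_{(2)},\dots$ in order of decreasing size, and $\CC(i)$ is the
cluster containing $i$. Sums over $\CC$ run over all clusters.

The space $\ltwo$ consists of the nonincreasing, nonnegative, square-summable
sequences, with the $\ell^2$-metric. Finite sequences are padded with zeros.
The symbols $\convd$ and $\convp$ stand for convergence in distribution and in
probability.

\subsection{The scaling limit}

Let $\beta\in\mathbb R$, and let $\bfc=(c_i)_{i\geq1}$ satisfy
\begin{equation}\label{c-cond}
c_1\geq c_2\geq\cdots>0,\qquad \sum_ic_i^3<\infty,\qquad \sum_ic_i^2=\infty .
\end{equation}
With independent exponential variables $\xi_i$ of rates $c_i$, define the
\emph{thinned L\'evy process} and its \emph{hitting time process} by
\begin{equation}\label{S-def}
S(t)=\beta t+\sum_{i\geq1}c_i\bigl(\indic{\xi_i\leq t}-c_it\bigr),
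\qquad H(h)=\inf\{t\geq0:S(t)<-h\},
\end{equation}
for $t,h\geq0$. Let $\gamma(\beta,\bfc)$ list the jump sizes of $H$ in
nonincreasing order. That these objects are well defined will be part of the
proof. The parameters that belong to the graph \eqref{pij} are
\begin{equation}\label{param}
c_i=\frac{c_F^{\alpha}}{\mu}\,i^{-\alpha},\qquad
\beta=\frac{\lambda+\zeta}{\mu},\qquad
\zeta=-\frac{c_F^{2\alpha}}{\mu}\int_0^\infty
\bigl(u^{-2\alpha}-\lceil u\rceil^{-2\alpha}\bigr)\,du,
\end{equation}
and for these we write $\gamma(\beta,\bfc)=(\gamma_i(\lambda))_{i\geq1}$.

\begin{Theorem}[Scaling limit of the ordered cluster sizes]\label{thm-main}
Assume \eqref{assume}. For every $\lambda\in\mathbb R$,
\[
\bigl(n^{-\rho}|\CC_{(i)}|\bigr)_{i\geq1}\convd(\gamma_i(\lambda))_{i\geq1}
\]
in $\ltwo$, and hence in the product topology. The limit is nondegenerate:
almost surely $0<\gamma_i(\lambda)<\infty$ for all $i$, and for each $k$ the law
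of $(\gamma_1(\lambda),\dots,\gamma_k(\lambda))$ gives mass zero to every
affine hyperplane of $\mathbb R^k$.
\end{Theorem}

In particular, the $\gamma_i(\lambda)$ have no atoms and are almost surely
distinct. Theorem~\ref{thm-main} contains \cite[Theorem 1.1]{BHL}, which is
stated in the product topology. By uniqueness of weak limits, the two limits
have the same law.

\subsection{Further properties of the large clusters}

The proof also shows that cluster sizes and cluster weights are
interchangeable, and that large clusters contain vertices of high weight.
These facts correspond to \cite[Theorems 1.4 and 1.6]{BHL} at fixed $\lambda$.

\begin{Corollary}[Cluster weights and high-weight vertices]\label{cor-prop}
In the setting of Theorem~\ref{thm-main},
\[
n^{-2\rho}\sum_{\CC}\Bigl(|\CC|-\sum_{i\in\CC}w_i\Bigr)^2\convp0,
\]
and, as $K\to\infty$,
\[
\limsup_{n\to\infty}n^{-2\rho}\,
\E\Bigl[\sum_{\CC:\,\CC\cap[K]=\varnothing}|\CC|^2\Bigr]=O(K^{-\eta}).
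\]
\end{Corollary}

\subsection{Overview of the proof}\label{sec-overview}

We work in a normalization from which the exponents have disappeared. For each
$n$, take $\kappa=\kappa_n>0$ and \emph{rates} $r_i=r_i^{(n)}\geq0$, with
$r_i=0$ for $i>n$. Join distinct vertices $i,j\in[n]$ independently with
probability
\begin{equation}\label{pij-gen}
1-\exp(-r_ir_j/\kappa),
\end{equation}
and call $x_i=r_i/\kappa$ the \emph{mass} of $i$. We assume that, for some
$\beta\in\mathbb R$ and some $\bfc$ as in \eqref{c-cond},
\begin{equation}\label{A}
\sum_{i\geq1}|r_i-c_i|^3\to0,\qquad \beta_n:=\sum_ir_i^2-\kappa\to\beta .
\end{equation}
An array $y=(y_i^{(n)})_{i\in[n]}$ of nonnegative numbers is called
\emph{admissible} when
\begin{equation}\label{adm}
\sum_iy_i^2\to0\qquad\text{and}\qquad\sum_iy_ir_i\to1 .
\end{equation}
We write $y(\CC)=\sum_{i\in\CC}y_i$. The masses themselves are admissible.
Indeed, $\kappa\to\infty$ because $\sum_ic_i^2=\infty$, so that
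$\sum_ix_ir_i=1+\beta_n/\kappa\to1$ and
$\sum_ix_i^2=\kappa^{-1}\sum_ix_ir_i\to0$.

\begin{Theorem}[Scaling limit in normalized form]\label{thm-gen}
Assume \eqref{A}, and let $y$ be admissible. Then the numbers $y(\CC)$, in
nonincreasing order, converge in distribution in $\ltwo$ to
$\gamma(\beta,\bfc)$. Moreover,
\begin{equation}\label{y-x}
\sum_{\CC}\bigl(y(\CC)-x(\CC)\bigr)^2\convp0 .
\end{equation}
\end{Theorem}

For the graph \eqref{pij} we shall have $x_i=n^{-\rho}w_i$, and cluster sizes
correspond to $y_i=n^{-\rho}$.

To explain the proof, let $M_n=(M_{n,k})_{k\geq1}$ be the ordered cluster
masses $x(\CC)$. For $m\in\ltwo$, put
\begin{equation}\label{Phi}
\Phi_m(h)=\sum_{k\geq1}m_k\indic{E_k\leq m_kh},\qquad h\geq0,
\end{equation}
where the $E_k$ are i.i.d.\ standard exponentials, independent of $m$ if $m$ is
random. Thus $\Phi_m(h)$ is the total mass hit by an external field of strength
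$h$, when a cluster of mass $m_k$ is hit with probability
$1-\mathrm e^{-m_kh}$.

In Section~\ref{sec-expl}, we explore the graph by a process whose hitting
times have the law of $h/\kappa+\Phi_{M_n}(h)$, and we show that these hitting
times converge to $H$. In Section~\ref{sec-gen}, a path count shows that $M_n$
is tight. Any limit point $M$ then satisfies $\Phi_M\eqd H$. Since the jump
sizes of $\Phi_M$ are the entries of $M$, this identifies $M$. In
Section~\ref{sec-main}, we check \eqref{A} for the graph \eqref{pij} and prove
nondegeneracy.

\subsection{Discussion}

\paragraph{Comparison to the original proof.}
The proof in \cite[Sections 2--5]{BHL} first treats the cluster of vertex 1. It
then removes clusters one at a time, by an induction that keeps track of the
high-weight vertices already used and of the random drift that they leave
behind. Cluster tail estimates from \cite{Hof} and a large deviation bound show
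that the largest clusters are found in this way. None of these steps is needed
here. Apart from elementary facts, our proof uses only Doob's inequality and
Prokhorov's theorem.

\paragraph{Comparison to proofs by excursions.}
For $y=x$, Theorem~\ref{thm-gen} is in essence the case without Brownian part
of Aldous and Limic \cite[Proposition 7]{AL}. We prove this case rather than
quote it. The most economical earlier route known to us encodes the graph by
the walk of Limic \cite{Lim}, Martin and R\'ath \cite{MR} and Broutin, Duquesne
and Wang \cite{BDW1,BDW2}, and passes from convergence of the walk to
convergence of its excursion lengths. Dhara, van der Hofstad, van Leeuwaarden
and Sen \cite{DHLS} argue similarly for the configuration model, where they
obtain $\ell^2$-convergence and allow general vertex functionals.

The passage to excursion lengths is the delicate step of that route, since
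these lengths are not continuous functions of the path. It uses that the
reflected limit has finitely many long excursions, and that its zero set has
measure zero and no isolated points. These facts are taken from
\cite[Proposition 14]{AL}; see, for instance, \cite[Lemma 15]{DHLS}. Our
argument removes this step. Monotone functions such as hitting times converge
at continuity points without any such regularity, and the special form of
\eqref{Phi} then gives the convergence of the jump sizes. The only path
properties of $S$ that enter the convergence proof are that it is c\`adl\`ag
and unbounded below.

\paragraph{Origin of the ingredients.}
The exploration in Lemma~\ref{lem-expl} is that of \cite{Lim,MR,BDW1}, and is a
form of Sellke's construction of an epidemic \cite{Sel}. The external field is
the ghost field of percolation theory; see \cite{AB}. Martin and R\'ath
\cite[Section 6.1]{MR} show that the excursions of $S$ occur at conditionally
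independent exponential levels, which amounts to \eqref{H-Phi} below. The path
count in Lemma~\ref{lem-tight} is standard; see \cite[Section 2]{Rat}, where it
is traced to Limic's thesis. The truncation and coupling in
Lemma~\ref{lem-hit}, and the constant $\zeta$, are as in \cite{BHL}. Recovering
jump sizes from a process that places them at random locations is in the
spirit of Kallenberg \cite{Kal}. What we have not found in the literature is
the use of the exponential levels, together with tightness, to \emph{prove} the
scaling limit. All the ingredients are proved below.

\paragraph{Varying $\lambda$.}
Remark~\ref{rem-coal} derives joint convergence for several values of $\lambda$
to a multiplicative coalescent. The separate results of \cite{BHL} on the
regime $\lambda\to-\infty$ and on connection probabilities of given vertices
are not considered here.

\section{Cluster exploration in an external field}\label{sec-expl}

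In this section and the next, we consider the graph \eqref{pij-gen} and assume
\eqref{A}.

\subsection{The exploration and its hitting times}

Take independent standard exponentials $e_j$, one for each vertex, and
$e_{ij}=e_{ji}$, one for each pair. Declare $ij$ to be an edge when
$e_{ij}\leq x_ir_j=r_ir_j/\kappa$. Vertices with $r_j=0$ are isolated and have
no mass. They will never be found by the exploration, and we ignore them in
this subsection. Define the \emph{level} of a cluster by
\[
L(\CC)=\min_{j\in\CC}e_j/x_j .
\]
Given the graph, the levels are independent exponentials with rates $x(\CC)$.

The exploration runs in continuous time. It keeps a queue, initially empty, and
a \emph{field} $B(t)$, with $B(0)=0$. A vertex joins the back of the queue at
the moment when it is \emph{found}. There are two modes.
\begin{itemize}
\item \emph{Idle.} While the queue is empty, $B$ grows at speed $\kappa$. An
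unfound vertex $j$ is found when $x_jB$ reaches $e_j$.
\item \emph{Busy.} Otherwise $B$ stays constant, and the first vertex $i$ in
the queue is served for a time $x_i$, after which it leaves. An unfound vertex
$j$ is found when $r_js$ reaches $e_{ij}$, where $s$ is the time elapsed in the
service of $i$.
\end{itemize}
Let $\xi_j^{(n)}$ be the time at which $j$ is found, and put
\begin{equation}\label{Sn}
S_n(t)=\sum_jr_j\indic{\xi_j^{(n)}\leq t}-\kappa t,\qquad
H_n(h)=\inf\{t\geq0:S_n(t)<-h\}.
\end{equation}

\begin{Lemma}[Hitting times and cluster masses]\label{lem-expl}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] The $\xi_j^{(n)}$ are independent exponentials with rates
$r_j$.
\item[\textup{(b)}] Almost surely, each cluster $\CC$ consists of the vertices
found during $[t_{\CC},t_{\CC}+x(\CC)]$, where
$t_{\CC}=\min_{j\in\CC}\xi_j^{(n)}$.
\item[\textup{(c)}] Almost surely, for all $h\geq0$,
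\begin{equation}\label{key}
H_n(h)=h/\kappa+\sum_{\CC}x(\CC)\indic{L(\CC)\leq h}.
\end{equation}
In particular, $(H_n(h)-h/\kappa)_{h\geq0}\eqd\Phi_{M_n}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Condition on the history up to the $k$th discovery, where $k\geq0$. This
determines the schedule of services and idle time that is followed until the
next discovery. Under this schedule, an unfound vertex $j$ is tested against
$e_j$ and against variables $e_{ij}$ with $i$ already found. These families are
disjoint for different unfound $j$, and all that is known about their members
is that they exceed the amounts used up so far. By lack of memory, the excesses
are i.i.d.\ standard exponentials. In either mode, $j$ uses up exactly one of
them, at speed $r_j=\kappa x_j$. Hence, under this schedule, the unfound
vertices $j$ would stay unfound for independent exponential times with rates
$r_j$. The time and the label of the next discovery therefore have the same
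conditional law as for independent exponential clocks. Induction on $k$ gives
(a).

(b) During the service of $i$, exactly the unfound neighbors of $i$ are found.
A busy period therefore serves exactly one cluster $\CC$, and lasts for a time
$x(\CC)$.

(c) Let $Q(t)\geq0$ be the service time still owed to the queue at time $t$.
Up to time $t$, the idle time is $B(t)/\kappa$ and the busy time is
$\sum_jx_j\indic{\xi_j^{(n)}\leq t}-Q(t)$. These add up to $t$, so
\[
S_n(t)=\kappa Q(t)-B(t).
\]
Thus $S_n\geq-B$, with equality when idle. As $B$ grows only when idle, it
follows that $H_n(h)=\inf\{t:B(t)>h\}$. The busy period of $\CC$ begins when
$B$ reaches $L(\CC)$. So by time $H_n(h)$ the idle time is $h/\kappa$, and the
clusters served are those with $L(\CC)\leq h$.
\end{proof}

\subsection{Scaling limit of the hitting times}

\begin{Lemma}[Convergence of hitting times]\label{lem-hit}
The series \eqref{S-def} defines a c\`adl\`ag process without negative jumps.
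Almost surely, $H$ is finite, nondecreasing and right-continuous, and
$H(h)\to\infty$ as $h\to\infty$. There is a dense set $D\subseteq(0,\infty)$ on
which the finite-dimensional distributions of $H_n$ converge to those of $H$.
\end{Lemma}

\begin{proof}
For an exponential variable $\xi$ with rate $a$, write
\[
\indic{\xi\leq t}-at=\bigl[\indic{\xi\leq t}-a(t\wedge\xi)\bigr]-a(t-\xi)^+ .
\]
The bracket is a centered martingale with variance $\prob(\xi\leq t)\leq at$.
The term $a(t-\xi)^+$ is nondecreasing in $t$, with mean at most $a^2t^2/2$.
Hence, for finitely many independent exponentials $\xi_i$ with rates $a_i$,
Doob's inequality gives
\begin{equation}\label{doob}
\E\Bigl[\sup_{t\leq T}\Bigl|\sum_ia_i\bigl(\indic{\xi_i\leq t}-a_it\bigr)\Bigr|\Bigr]
\leq2\sqrt{T\sigma}+\tfrac12T^2\sigma,\qquad\sigma=\sum_ia_i^3 .
\end{equation}
The partial sums in \eqref{S-def} therefore converge locally uniformly, in
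$L^1$ and almost surely along a fixed subsequence. This proves the first claim.

We have $\Var S(t)\leq t\sum_ic_i^3$. By Fatou's lemma and
$\sum_ic_i^2=\infty$,
\[
\frac{\E[S(t)]}{t}=\beta-\sum_ic_i^2
\Bigl(1-\frac{1-\mathrm e^{-c_it}}{c_it}\Bigr)\to-\infty
\qquad\text{as }t\to\infty .
\]
Chebyshev's inequality gives $S(t)\convp-\infty$, so $H$ is almost surely
finite. It is nondecreasing and right-continuous by its definition, and it
tends to infinity because $S$ is locally bounded.

Next, by \eqref{Sn},
\[
S_n(t)=\beta_nt+\sum_ir_i\bigl(\indic{\xi_i^{(n)}\leq t}-r_it\bigr).
\]
Since $r_i\to c_i>0$, the law of $\xi_i^{(n)}$ converges in total variation to
that of $\xi_i$. By Lemma~\ref{lem-expl}(a), we may couple these variables,
independently over $i$, so that $\prob(\xi_i^{(n)}\neq\xi_i)\to0$ for each $i$.
The drift and the first $K$ terms of $S_n$ then converge to those of $S$,
uniformly on $[0,T]$ in probability. The remaining terms are small for large
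$K$, by \eqref{doob} and $\sum_{i>K}r_i^3\to\sum_{i>K}c_i^3$. Thus
\[
\Delta_n(T):=\sup_{t\leq T}|S_n(t)-S(t)|\convp0\qquad\text{for every }T.
\]

Let $D$ be the set of $h>0$ at which $H$ is almost surely continuous. As for
any c\`adl\`ag process, $D$ omits only countably many points. If $0<\delta<h$,
$H(h+\delta)<T$ and $\Delta_n(T)\leq\delta$, then
\[
H(h-\delta)\leq H_n(h)\leq H(h+\delta).
\]
Letting $n\to\infty$, then $T\to\infty$ and $\delta\downarrow0$, we find that
$H_n(h)\convp H(h)$ for every $h\in D$.
\end{proof}

\section{Proof of Theorem \ref{thm-gen}}\label{sec-gen}

We first prove that $M_n$ is tight and that $\Phi_m$ depends continuously on
$m$. The theorem then follows by taking limits in \eqref{key}. For $K\geq1$,
put
\[
R_{n,K}(y)=\sum_{\CC:\,\CC\cap[K]=\varnothing}y(\CC)^2,\qquad
\theta_K=\sum_{i\leq K}c_i^2-\beta ,
\]
and note that $\theta_K\to\infty$.

\begin{Lemma}[Tightness]\label{lem-tight}
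If $y$ is admissible and $\theta_K>0$, then
\begin{equation}\label{tail}
\limsup_{n\to\infty}\E[R_{n,K}(y)]\leq1/\theta_K .
\end{equation}
Moreover, $(M_n)$ is tight in $\ltwo$.
\end{Lemma}

\begin{proof}
By \eqref{A}, $\kappa-\sum_{v>K}r_v^2=\sum_{v\leq K}r_v^2-\beta_n\to\theta_K>0$.
We sum over paths according to their number $l$ of intermediate vertices. For
large $n$, the probability that distinct vertices $i,j>K$ are joined by a path
avoiding $[K]$ is then at most
\[
\frac{r_ir_j}{\kappa}\sum_{l\geq0}\Bigl(\frac1\kappa\sum_{v>K}r_v^2\Bigr)^l
=\frac{r_ir_j}{\kappa-\sum_{v>K}r_v^2}.
\]
Therefore, by \eqref{adm},
\[
\E[R_{n,K}(y)]\leq\sum_iy_i^2+
\frac{\bigl(\sum_iy_ir_i\bigr)^2}{\kappa-\sum_{v>K}r_v^2}\to\frac1{\theta_K}.
\]

At most $K$ clusters meet $[K]$, so $\sum_{k>K}M_{n,k}^2\leq R_{n,K}(x)$. By
\eqref{tail}, tightness in $\ltwo$ now only requires that $M_{n,1}$ be tight.
Fix $h\in D$. Keeping only the cluster of largest mass in \eqref{key}, we get
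\[
\prob(H_n(h)\geq u)\geq(1-\mathrm e^{-uh})\,\prob(M_{n,1}\geq u),\qquad u>0,
\]
and $H_n(h)$ is tight by Lemma~\ref{lem-hit}.
\end{proof}

\begin{Lemma}[Recovering the masses]\label{lem-Phi}
For $m\in\ltwo$, the process $\Phi_m$ is almost surely finite and
right-continuous, and its ordered jump sizes are $m$. Its finite-dimensional
distributions depend continuously on $m\in\ltwo$.
\end{Lemma}

\begin{proof}
The function $u\mapsto u\indic{E_k\leq uh}$ is nondecreasing, and its mean
$u(1-\mathrm e^{-uh})$ has derivative at most $2uh$. Using the same $E_k$ for
$m$ and $m'$, we obtain
\[
\E|\Phi_m(h)-\Phi_{m'}(h)|\leq h\sum_k|m_k^2-(m_k')^2|
\leq h\,\|m-m'\|_2\,\|m+m'\|_2 .
\]
The case $m'=0$ gives finiteness, and the general case gives continuity in $m$.
Finally, $\Phi_m$ is the distribution function of a locally finite measure with
atoms of sizes $m_k>0$ at the points $E_k/m_k$, and these points are almost
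surely distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
We start with $y=x$. By Lemma~\ref{lem-tight}, every subsequence of $(M_n)$ has
a further subsequence along which $M_n\convd M$, for some random $M\in\ltwo$.
Along it, the finite-dimensional distributions of $\Phi_{M_n}$ converge to
those of $\Phi_M$, by Lemma~\ref{lem-Phi}. On $D$ they also converge to those
of $H$, by Lemmas~\ref{lem-expl}(c) and~\ref{lem-hit} and because
$\kappa\to\infty$. Both limits are right-continuous and $D$ is dense, so
$\Phi_M\eqd H$ as c\`adl\`ag processes.

The ordered jump sizes of $\Phi_M$ are $M$. Hence the jumps of $H$ can almost
surely be ordered into an element $\gamma(\beta,\bfc)$ of $\ltwo$, and
$M\eqd\gamma(\beta,\bfc)$. This law does not depend on the subsequence, so
$M_n\convd\gamma(\beta,\bfc)$. We record that
\begin{equation}\label{H-Phi}
H\eqd\Phi_{\gamma(\beta,\bfc)} .
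\end{equation}

Now let $y$ be admissible, and put $N_n(t)=\sum_iy_i\indic{\xi_i^{(n)}\leq t}$.
By Lemma~\ref{lem-expl}(a), we have $\Var N_n(t)\leq\sum_iy_i^2\to0$ and
\[
\Bigl|\E[N_n(t)]-t\sum_iy_ir_i\Bigr|\leq t^2\sum_iy_ir_i^2
\leq t^2\Bigl(\sum_iy_i^2\Bigr)^{1/2}\Bigl(\sum_ir_i^4\Bigr)^{1/2}\to0 .
\]
Thus $N_n(t)\convp t$, and by monotonicity this holds uniformly on compact
intervals. Fix a vertex $i$, and take $n$ so large that $r_i>0$. By
Lemma~\ref{lem-expl}(b), $y(\CC(i))$ is the increase of $N_n$ over a closed
interval of length $x(\CC(i))$. This interval ends no later than
$\xi_i^{(n)}+M_{n,1}$, which is tight. Therefore
$y(\CC(i))-x(\CC(i))\convp0$. Since
\[
\sum_{\CC}\bigl(y(\CC)-x(\CC)\bigr)^2\leq
\sum_{i\leq K}\bigl(y(\CC(i))-x(\CC(i))\bigr)^2+R_{n,K}(y)+R_{n,K}(x),
\]
we obtain \eqref{y-x} from \eqref{tail} by letting $n\to\infty$ and then
$K\to\infty$. Sorting two sequences does not increase their $\ell^2$-distance,
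so the ordered $y(\CC)$ have the same limit as $M_n$.
\end{proof}

\section{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor-prop}}
\label{sec-main}

It remains to bring the graph \eqref{pij} into normalized form, and to show
that the limit is nondegenerate.

\subsection{Asymptotics of the weights}

Put $a_n=(1+\lambda n^{-\eta})n/\ell_n$ and
\begin{equation}\label{choice}
r_i=a_nn^{-\alpha}w_i,\qquad\kappa=a_nn^{\eta}.
\end{equation}
Since $2\alpha+\eta=1$ and $\alpha+\eta=\rho$, the probabilities \eqref{pij}
and \eqref{pij-gen} agree, and $x_i=n^{-\rho}w_i$.

\begin{Lemma}[Check of the conditions]\label{lem-weights}
Under \eqref{assume}, the choice \eqref{choice} satisfies \eqref{A} with the
parameters \eqref{param}, and $y_i=n^{-\rho}$ is admissible.
\end{Lemma}

\begin{proof}
The sequence $\bfc$ satisfies \eqref{c-cond} because $2\alpha<1<3\alpha$. Let
$f_n(u)=n^{-\alpha}f(u/n)$, so that $w_i=n^\alpha f_n(i)$. By \eqref{assume},
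$f(u)\sim(c_F/u)^\alpha$ as $u\downarrow0$. As $f$ is nonincreasing and
vanishes on $[1,\infty)$, there is a constant $A$ such that, for all $u>0$,
\[
f_n(u)\to(c_F/u)^\alpha\qquad\text{and}\qquad f_n(u)\leq Au^{-\alpha}.
\]
For $k=1,2$, we have $\E[W^k]=\int_0^1f(u)^k\,du$, and so
\[
n\E[W^k]-\sum_iw_i^k
=n^{k\alpha}\int_0^\infty\bigl(f_n(u)^k-f_n(\lceil u\rceil)^k\bigr)\,du .
\]
For an integer $K\geq1$, monotonicity and telescoping show that the integral
over $(K,\infty)$ lies between $0$ and $f_n(K)^k\leq A^kK^{-k\alpha}$. On
$(0,K]$, dominated convergence applies because $k\alpha<1$. The integral thus
converges to the finite limit
$c_F^{k\alpha}\int_0^\infty(u^{-k\alpha}-\lceil u\rceil^{-k\alpha})\,du$. Using
$\E[W^2]=\E[W]=\mu$, we find
\[
\ell_n=n\mu+O(n^\alpha),\qquad
\nu_n:=\frac1{\ell_n}\sum_iw_i^2=1+(\zeta+o(1))n^{-\eta}.
\]
Hence $a_n\to1/\mu$, and $r_i=a_nf_n(i)\to c_i$. By dominated convergence this
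holds in $\ell^3$. Further,
\[
\beta_n=a_nn^\eta\bigl((1+\lambda n^{-\eta})\nu_n-1\bigr)\to(\lambda+\zeta)/\mu .
\]
Finally, $y_i=n^{-\rho}$ gives $\sum_iy_i^2=n^{-\eta}$ and
$\sum_iy_ir_i=1+\lambda n^{-\eta}$.
\end{proof}

\subsection{Nondegeneracy of the limit}

Let $I(t)=\inf_{s\leq t}S(s)$. This function is continuous, since $S$ has no
negative jumps. With $H(0-)=0$, its level sets are
$\{t:I(t)=-h\}=[H(h-),H(h)]$. We call those of positive length \emph{plateaus},
so that $\gamma(\beta,\bfc)$ lists the lengths of the plateaus. For $q>0$,
write $[g_q,d_q]=\{t:I(t)=I(q)\}$. By right-continuity, $S(d_q)=I(q)$.

Let $\FF_q$ be generated by the indicators $\indic{\xi_i\leq s}$ with $s\leq q$,
and let $U_q=\{i:\xi_i>q\}$. Given $\FF_q$, the variables $\xi_i-q$ with
$i\in U_q$ are independent exponentials with rates $c_i$. Since
$\E[\sum_{i\notin U_q}c_i^2]\leq q\sum_ic_i^3$, almost surely
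\begin{equation}\label{Uq}
\sum_{i\notin U_q}c_i^2<\infty\qquad\text{and}\qquad\sum_{i\in U_q}c_i^2=\infty .
\end{equation}

\begin{Lemma}[Nondegeneracy]\label{lem-nondeg}
Suppose that the $c_i$ are distinct, and write
$\gamma(\beta,\bfc)=(\gamma_i)_{i\geq1}$. Almost surely, all $\gamma_i$ are
positive. Moreover, $\prob(\sum_{i\leq k}v_i\gamma_i=v_0)=0$ for all real
$v_0,\dots,v_k$ with $(v_1,\dots,v_k)\neq0$.
\end{Lemma}

\begin{proof}
Letting $h\to\infty$ in \eqref{H-Phi} and using Lemma~\ref{lem-hit} gives
$\sum_i\gamma_i=\infty$ almost surely. The $\gamma_i$ are finite and
nonincreasing, so none of them vanishes.

We next show that, given $\FF_q$, the law of $S(t)$ has no atoms for any $t>q$.
This is a simple case of a theorem of L\'evy \cite{Lev}. Under the conditional
law, and for $i\in U_q$, the indicator $J_i=\indic{\xi_i\leq t}$ has mean
$p_i=1-\mathrm e^{-c_i(t-q)}$ and is independent of $S(t)-c_iJ_i$. If $S(t)$
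had an atom of mass $p>0$ at $z$, then
\[
\prob(S(t)=z+c_i\mid\FF_q)\geq p_i\,\prob(S(t)-c_iJ_i=z\mid\FF_q)\geq p_i(p-p_i).
\]
As the $c_i$ are distinct, the left-hand sides sum to at most $1$. The
right-hand sides sum to infinity, since $p_i\to0$ and, by \eqref{Uq},
$\sum_{i\in U_q}p_i=\infty$. This is a contradiction.

Now suppose that $\sum_{i\leq k}v_i\gamma_i=v_0$. List the plateaus with
nonzero coefficients from left to right, and choose a rational point in the
interior of each. This gives rationals $0<q_1<\dots<q_l=q$ and an ordering
$b_1,\dots,b_l$ of the nonzero coefficients such that
\begin{equation}\label{event}
I(q_1)>\dots>I(q_l),\qquad d_q>q,\qquad\sum_{j\leq l}b_j(d_{q_j}-g_{q_j})=v_0 .
\end{equation}
There are countably many such choices, so it suffices to show that
\eqref{event} has probability zero for each. When its first condition holds,
all the endpoints other than $d_q$ are determined by $\FF_q$. The last
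condition then forces $d_q$ to equal an $\FF_q$-measurable number $t$. So
\eqref{event} requires that $t>q$ and $S(t)=I(q)$, which has conditional
probability zero.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-prop}]
By Lemma~\ref{lem-weights}, Theorem~\ref{thm-gen} applies with $y_i=n^{-\rho}$,
for which $y(\CC)=n^{-\rho}|\CC|$. This gives the convergence in
Theorem~\ref{thm-main}. The $c_i$ in \eqref{param} are distinct, so
Lemma~\ref{lem-nondeg} gives the nondegeneracy. The two claims of
Corollary~\ref{cor-prop} are \eqref{y-x} and \eqref{tail}, since $\theta_K$
grows like a positive multiple of $K^{1-2\alpha}=K^\eta$.
\end{proof}

We close with two remarks, not used above, that relate the limit to its other
descriptions.

\begin{Remark}[Excursion lengths]
The sequence $\gamma(\beta,\bfc)$ also lists the excursion lengths of $S-I$
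away from zero, as in \cite{AL}. Since $I$ is constant on each excursion
interval, we only need that $S>I$ in the interior of every plateau.

Every pair $(\beta,\bfc)$ occurs in Theorem~\ref{thm-gen}: take $r_i=c_i$ for
$i\leq n$ and $\kappa=\sum_{i\leq n}c_i^2-\beta$, with $n$ large. By
\eqref{H-Phi}, its hitting time process almost surely does not jump at any
given $h\geq0$. Given $\FF_q$, the process $S(q+\cdot)-S(q)$ is again of the
form \eqref{S-def}, by \eqref{Uq}, with rates $(c_i)_{i\in U_q}$ and drift
$\beta-\sum_{i\notin U_q}c_i^2$. If $S(t)=I(t)$ for some $t\in(q,d_q)$, then the
hitting time process of this shifted process jumps at $h=S(q)-I(q)$. This has
probability zero, and we take the union over rational $q$.
\end{Remark}

\begin{Remark}[The multiplicative coalescent]\label{rem-coal}
In the multiplicative coalescent, any two blocks merge at a rate equal to the
product of their masses. By \cite[Proposition 5]{Ald}, it is a Markov process
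on $\ltwo$ whose law at a fixed time depends weakly continuously on the initial
state.

Couple the graphs \eqref{pij} by including $ij$ when
$e_{ij}\leq(1+\lambda n^{-\eta})w_iw_j/\ell_n$. The array
$y_i=(n\mu/\ell_n)^{1/2}n^{-\rho}w_i$ is admissible for every $\lambda$, and in
the time variable $\lambda/\mu$ the edge $ij$ appears at rate $y_iy_j$. So the
ordered $y(\CC)$ form a multiplicative coalescent. Let
$\lambda_1<\dots<\lambda_k$. By Theorem~\ref{thm-gen} and the continuity just
quoted, the ordered $y(\CC)$ at these parameters converge jointly to the states
at times $(\lambda_j-\lambda_1)/\mu$ of a multiplicative coalescent started
from $(\gamma_i(\lambda_1))_{i\geq1}$. By \eqref{y-x}, so do the rescaled
cluster sizes.
\end{Remark}

\end{document}
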